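\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\Pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\HH{{\cal H}}
\def\AL{{\cal A}}
\def\PP{{\cal P}}
\def\FF{{\cal F}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\str}{str}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\title{Generalized Atkin-Lehner symmetries \\ and the heterotic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that the partition function of a non-supersymmetric heterotic string in
more than two dimensions has no generalized Atkin-Lehner symmetry.
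For heterotic strings, this answers a question left open by Dienes and by Gannon and Lam.
We also show that Dienes' partition functions with vanishing cosmological constant
do not come from any heterotic string which is rational up to a Narain factor.
\end{abstract}


\section{Introduction}

The one-loop cosmological constant of a closed string is proportional to the
regularized integral of its partition function $Z$ over a fundamental domain of the
modular group. Space-time supersymmetry forces $Z$ to be zero.
Moore~\cite{Moore} observed that the integral can vanish although $Z$ does not.
This happens if $Z$ is the trace of a function which is odd under an Atkin-Lehner
involution. He realized the mechanism in two space-time dimensions.
It has been asked since then whether a symmetry of this kind can replace supersymmetry
in higher dimensions. We show that for heterotic strings it cannot.

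The search for four-dimensional examples began in~\cite{Moore,Taylor}.
Balog and Tuite~\cite{BT} excluded Moore's symmetry for lattice compactifications of the
heterotic string in dimension $D>2$. Dienes~\cite{Dienes1} then generalized the mechanism,
using other congruence subgroups and non-Hermitian operators, so that their theorem
no longer applies. Gannon and Lam~\cite{GL} state as an open question whether strings with
these generalized Atkin-Lehner symmetries exist, and the possibility is still listed
in~\cite{GLMPV}, Section~2.5. The spectra with similar cancellations constructed
in~\cite{SS} belong to particle theories. A recent account of the situation is
given in~\cite{LMT}.

Dienes~\cite{Dienes2} also found an explicit class of tachyon-free candidates for
four-dimensional partition functions whose integral is zero.
Gannon and Lam~\cite{GL} excluded part of this class for all lattice strings, and the
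whole class for lattice strings satisfying an additional condition, the half-norm property.

\smallskip

We treat all these mechanisms at once. Let us say that $Z$ has a generalized Atkin-Lehner
symmetry if it is a finite sum
\begin{equation}\label{symmetry}
 Z=\sum_j \,(\Phi_j\circ g_j-\Phi_j),\qquad g_j\in {\rm PGL}_2(\Q),
\end{equation}
where each $\Phi_j$ is invariant under a subgroup of finite index of the modular group.
Thus the integral of $Z$ cancels by changes of variables.
Our main result is that (\ref{symmetry}) is impossible for a non-supersymmetric heterotic
string with $D>2$. In the usual setting, where the $\Phi_j$ are integrands of Petersson
products of modular forms, this holds for an arbitrary compact unitary internal conformal
field theory (Corollary~\ref{classical}). If the internal theory is rational up to a
Narain factor with arbitrary moduli, the $\Phi_j$ may be taken from a much larger
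class defined by a growth condition (Theorem~\ref{main}).
Dienes' candidates are not symmetric in the sense of~\cite{Dienes1}
(see~\cite{GL}), but we will find that they are of the form~(\ref{symmetry}).
So the theorem applies to them too.

\medskip

The obstruction is obtained as follows. We regard $\tau$ and $\bar\tau$ as independent
variables and let them approach two different cusps. To such a pair of cusps we attach a
contour integral depending on a large parameter. The average over all pairs, taken modulo
functions of small exponential growth, is invariant under ${\rm PGL}_2(\Q)$ and therefore
vanishes on the right-hand side of~(\ref{symmetry}).
For a heterotic string, only the states of negative right-moving energy contribute.
They need not be level-matched, and they always exist when $D>2$ and supersymmetry is broken.
By world-sheet supersymmetry they are all bosons. Hence the largest contributions
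have the same sign and cannot cancel.

Pairs of cusps were used by Baccianti, Chandra, Eberhardt, Hartman and Mizera~\cite{BCEHM}
to expand modular integrals into Rademacher series, and our invariant is an asymptotic
analogue of their series. The poles of $Z$ are also the basis of the argument in~\cite{BT}.
The fact that $Z\neq 0$ without supersymmetry goes back to Dienes~\cite{Dienes2}.
In contrast to the earlier no-go results, we need no information about the level of
the modular forms, the matrices $g_j$ or the construction of the model.

\medskip

Section~\ref{strings} contains the properties of heterotic strings which we use and a
description of the right-moving poles of~$Z$.
The invariant is constructed in Section~\ref{invariant}.
In Section~\ref{nogo}, we evaluate it on $Z$, deduce the main theorem and discuss
Dienes' functions.


\section{The partition function $Z$}\label{strings}

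In this section, we decompose the partition function of a heterotic string into theta
functions and modular forms. We then show that the coefficients of its right-moving poles
are non-negative and not all zero.

\subsection{Modular forms with non-negative coefficients}

Let $\HH$ be the upper half plane and $\Gamma(1)={\rm PSL}_2(\Z)$. For $\tau=x+iy\in\HH$
we write $q^h=e^{2\pi i h\tau}$. By a {\em modular form\/} of weight $\kappa\in\frac12\Z$ we
mean a holomorphic function on $\HH$ which transforms with weight $\kappa$ under some
subgroup of finite index of the metaplectic group ${\rm Mp}_2(\Z)$ and is meromorphic at
the cusps. An example of weight $1/2$ is Dedekind's function $\eta$.

If $F$ is a modular form of weight $\kappa$ and $r\in\Q$, then so is
$z\mapsto (z/i)^{-\kappa}F(r-1/z)$. Its Fourier expansion gives
\begin{equation}\label{cusp}
 F(r+i/u)=u^{\kappa}\sum_m c_{F,r}(m)\,e^{2\pi m u},\qquad \re u>0,
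\end{equation}
where the $m$ are rational numbers with bounded denominators which are bounded from above.
For $F\neq 0$ we denote by $m(F,r)$ the largest $m$ with $c_{F,r}(m)\neq 0$.

\begin{lem}\label{positive}
Let $d$ be a positive integer and $F\neq 0$ a modular form such that the $q$-expansion of
$\eta^dF$ has non-negative coefficients. Put $m=m(F,0)$. Then $m>0$, $c_{F,0}(m)>0$ and
$m(F,r)<m$ for all $r\in\Q\setminus\Z$.
\end{lem}

\Pf
Let $r=a/c$ in lowest terms with $c>0$. The transformation law of $\eta$ shows
$$ |\eta(r+i/u)|\sim (u/c)^{1/2}\,e^{-2\pi u/24c^2}\qquad\hbox{for real $u\to\infty$.}$$
The function $P=\eta^dF$ satisfies $|P(r+i/u)|\leq P(i/u)$, and $P(i/u)$ is bounded from
below by a positive constant for $u\geq 1$. The lower bound implies $m\geq d/24$. Since
$F(i/u)$ is positive, so is the leading coefficient in~(\ref{cusp}) for $r=0$.
The upper bound implies $m(F,r)\leq m-\frac{d}{24}(1-c^{-2})$.
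\eop

Let $L$ be an even lattice of signature $(b,b')$, possibly of rank $0$, with dual
lattice~$L'$. Suppose that $L\otimes\R=V_+\oplus V_-$ is an orthogonal splitting into a
positive and a negative definite subspace. We do not assume that it is defined over~$\Q$.
For $p\in L'$ let $|p_+|^2$ and $|p_-|^2$ be the absolute values of the norms of the two
projections. The theta functions
$$ \Theta_\gamma(\tau)=\sum_{p\in\gamma} q^{|p_+|^2/2}\,\bar q^{\,|p_-|^2/2},
   \qquad \gamma\in L'/L, $$
transform with weight $(b/2,b'/2)$ under the Weil representation $\rho_L$ of
${\rm Mp}_2(\Z)$ (\cite{Borcherds}, Th.~4.1).

\subsection{Heterotic strings}

Consider a heterotic string in $D=d+2$ flat dimensions whose internal conformal field
theory is unitary with discrete spectrum (see for example~\cite{LSW}).
We always assume $d>0$ and put $k=-d/2$.

Let $S$ be the space of light-cone states of zero transverse momentum after the
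GSO-projection. Level matching is not imposed. The space $S$ is graded by the eigenvalues
of $L_0$ and $\bar L_0$. It is a superspace whose even part is the Neveu-Schwarz sector
(the space-time bosons) and whose odd part is the Ramond sector (the space-time fermions).
The partition function is
$$ Z(\tau)=y^k\,\str_S\, q^{L_0-1}\,\bar q^{\,\bar L_0-1/2}. $$
We use only the following standard properties. The reader may take them as the definition
of a heterotic string for the purposes of this paper.
\begin{itemize}
\item[(S1)] The trace converges absolutely on $\HH$ and $Z$ is invariant under $\Gamma(1)$.
\item[(S2)] As a graded superspace, $S=\FF\otimes S'$, where $\FF$ is the Fock space of the
$d$ transverse left-moving bosons. It is even, has $\bar L_0=0$ and has graded
dimension $q^{d/24}\eta^{-d}$.
\item[(S3)] On the odd part of $S$ one has $\bar L_0\geq 1/2$.
\item[(S4)] There are even states with $L_0=0$ and $\bar L_0=1/2$.
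\end{itemize}
Property (S3) holds because $\bar L_0-1/2$ is the square of the zero mode of the
supercurrent in the Ramond sector. The $d$ transverse right-moving fermions create states as
in (S4) from the vacuum. Together with a left-moving oscillator they give the graviton.
Odd states with $L_0=0$ and $\bar L_0=1/2$ give massless gravitinos in the same way.
The string is called {\em supersymmetric\/} if such odd states exist.

\begin{de}\label{almost}\rm
The string is {\em almost rational\/} if there is an even lattice $L$ with a splitting as
above and a decomposition $S'=\bigoplus_{p\in L'}S'_p$ of graded superspaces such that
$$ \str_{\FF\otimes S'_p}\, q^{L_0-1}\,\bar q^{\,\bar L_0-1/2}
   = q^{|p_+|^2/2}\,\bar q^{\,|p_-|^2/2}\,Z_{p+L}(\tau). $$
Here each $Z_\gamma$ is required to be a finite sum of products $E\overline{F}$ of modular
forms $E$ of weight $k-b/2$ and $F$ of weight $k-b'/2$, and the vector
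$(Z_\gamma)_{\gamma\in L'/L}$ has to transform with these weights under the dual
of~$\rho_L$.
\end{de}

In this case
\begin{equation}\label{decomposition}
 Z=y^k\sum_{\gamma\in L'/L} Z_\gamma\,\Theta_\gamma .
\end{equation}
Strings with a rational internal theory are almost rational with $L=0$, the characters
being modular functions for a congruence subgroup~\cite{DLN}.
Further examples are the toroidal compactifications with arbitrary moduli and, more
generally, rational theories glued to a theory of free compact bosons. This includes the
Scherk-Schwarz compactifications with twists of finite order.

\begin{lem}\label{dense}
The lattice in Definition~\ref{almost} can be chosen such that its projection to $V_-$ is
dense.
\end{lem}

\Pf
Let $N=L\cap V_-$ and let $M$ be the orthogonal complement of $N$ in~$L$. Then
$M\otimes\R=V_+\oplus W$ with $W=V_-\cap N^\perp$. We grade $S'$ by $M'$ using the
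orthogonal projection $L'\to M'$. The function belonging to $\delta\in M'/M$ is
$\sum_\nu Z_{\delta+\nu+L}\,\Theta_\nu$, where $\nu$ runs through the cosets in $N'/N$ with
$\delta+\nu\subset L'$. Each $\Theta_\nu$ is the complex conjugate of a modular form because
$N$ is negative definite. The vector $(Z_\gamma)$, pulled back to $L'/(M\oplus N)$ and
extended by zero, transforms under the dual of $\rho_M\otimes\rho_N$
(cf.~\cite{BY}, Lemma~3.1). Hence the new vector transforms under the dual of~$\rho_M$,
and we may replace $L$ by~$M$.

If the projection of $M$ to $W$ were not dense, there would be a vector $v\neq 0$ in $W$
with $(v,M)\subset\Z$. A nonzero multiple of $v$ would lie in $M\cap V_-=0$, which is
impossible.
\eop

We choose $L$ in this way from now on and expand
$$ Z_\gamma(\tau)=\sum_n \chi_{\gamma,n}(\tau)\,\bar q^{\,-n}. $$
The $\chi_{\gamma,n}$ are modular forms of weight $k-b/2$. The right-moving poles are
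indexed by the finite set
$$ \PP=\{(\gamma,n)\mid n>0,\ \chi_{\gamma,n}\neq 0\}. $$

\begin{prop}\label{poles}
Suppose that the string is almost rational and not supersymmetric. Then $\PP$ is not empty,
and $\eta^d\chi_{\gamma,n}$ has non-negative coefficients for all $(\gamma,n)\in\PP$.
\end{prop}

\Pf
Let $(\gamma,n)\in\PP$. By Lemma~\ref{dense}, there is a $p\in\gamma$ with $|p_-|^2/2<n$.
The coefficient of $\bar q^{\,|p_-|^2/2-n}$ in the supertrace over $\FF\otimes S'_p$ is
$q^{|p_+|^2/2}\chi_{\gamma,n}$. It counts states with $\bar L_0<1/2$, and these are even
by~(S3). Dividing by the graded dimension of $\FF$ gives the second statement.

Suppose that $\PP$ is empty. For $Z_\gamma=\sum_j E_j\overline{F_j}$ put
$Z_\gamma(\tau,\sigma)=\sum_j E_j(\tau)\overline{F_j(\sigma)}$. This is the unique extension of
$Z_\gamma$ from the diagonal of $\HH\times\HH$ which is holomorphic in $\tau$ and
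antiholomorphic in~$\sigma$. So the transformation law of $(Z_\gamma)$ extends to it.
For fixed $\tau$, the function $\sigma\mapsto\overline{Z_\gamma(\tau,\sigma)}$ is a modular form
of weight $k-b'/2<0$. Its transform under $\alpha\in{\rm Mp}_2(\Z)$ is a linear combination
of the functions $\overline{Z_\delta(\alpha^{-1}\tau,\sigma)}$ and therefore has no pole
at~$\infty$. A modular form of negative weight which is holomorphic at all cusps is zero.
Hence $Z=0$. But the coefficient of $y^kq^{-1}\bar q^{\,0}$ in $Z$ is positive by (S4),
since there are no odd states which could cancel it.
\eop


\section{The invariant $I_\varepsilon$}\label{invariant}

In this section, we specify the functions which are admitted in~(\ref{symmetry}) and
construct linear maps on them which are invariant under ${\rm PGL}_2(\Q)$.

\subsection{Generalized Atkin-Lehner symmetries}

The group $G={\rm PGL}_2(\Q)$ acts on $\HH$ by isometries, where a matrix of negative
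determinant is applied to $\bar\tau$. We define
$$ \hgt(\tau)=\max_{\alpha\in\Gamma(1)}\im\alpha\tau
   \qquad\hbox{and}\qquad \|\tau\|=(1+|\tau|^2)/y . $$
Then $\hgt(\tau)\leq\max(y,1/y)$. The number $\|\tau\|\geq 2$ is twice the hyperbolic cosine
of the distance from $\tau$ to~$i$.

\begin{de}\rm
A function $\Phi$ on $\HH$ is {\em tame\/} if it is invariant under a subgroup of finite
index of $\Gamma(1)$ and is the restriction to the diagonal of a function
$\Phi(\tau,\sigma)$ on $\HH\times\HH$ which is holomorphic in $\tau$, antiholomorphic in
$\sigma$ and satisfies
\begin{equation}\label{growth}
 |\Phi(\tau,\sigma)|\leq (\|\tau\|\,\|\sigma\|)^C\,e^{2\pi C(\hgt(\tau)+\hgt(\sigma))}
\end{equation}
for some $C>0$.
\end{de}

\begin{lem}
The tame functions form a vector space on which $G$ acts. It contains the functions
$y^\kappa E\overline{F}$, where $E$ and $F$ are modular forms of weight $\kappa$, and the
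partition functions of the almost rational strings.
\end{lem}

\Pf
The extension of $\Phi\circ g$ is $\Phi(g\tau,g\sigma)$ if $\det g>0$ and
$\Phi(g\sigma,g\tau)$ if $\det g<0$. The groups $\Gamma(1)$ and $g^{-1}\Gamma(1)g$ are
commensurable, and $\|g\tau\|/\|\tau\|$ is bounded. If $g$ is an integral matrix and
$\alpha\in{\rm SL}_2(\Z)$, then $\alpha g$ is the product of an upper triangular integral
matrix and an element of ${\rm SL}_2(\Z)$. This shows $\hgt(g\tau)\leq|\det g|\hgt(\tau)$.
So $\Phi\circ g$ is tame.

For a modular form $F$ of weight $\kappa$ one has $y^{\kappa/2}|F(\tau)|\leq Ce^{C\hgt(\tau)}$.
The extension of $y^\kappa$ is $((\tau-\bar\sigma)/2i)^\kappa$ and that of $\Theta_\gamma$ is
$$ \Theta_\gamma(\tau,\sigma)=\sum_{p\in\gamma}e^{\pi i(|p_+|^2\tau-|p_-|^2\bar\sigma)}. $$
Both are bounded by a power of $\|\tau\|\,\|\sigma\|$. With~(\ref{decomposition}), this proves
the second statement.
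\eop

\begin{de}\label{AL}\rm
Let $\AL$ be the span of the functions $\Phi\circ g-\Phi$ with $\Phi$ tame and $g\in G$.
A function has a {\em generalized Atkin-Lehner symmetry\/} if it lies in~$\AL$.
\end{de}

The selection rules of~\cite{Moore} and~\cite{Dienes1} fit into this definition in the
following way. Let $\Phi$ be a sum of functions $y^kE\overline{F}$ which is invariant under a
subgroup $\Gamma$ of finite index. Suppose that $\Phi\circ g=\lambda\Phi$ with $\lambda\neq 1$
for a real matrix $g$ normalizing~$\Gamma$. Then $g$ permutes the cusps, so it defines an
element of~$G$. Hence $\Phi$ lies in $\AL$, and so does its trace
$\sum_{\alpha\in\Gamma\backslash\Gamma(1)}\Phi\circ\alpha$. Moore's case is that of an
Atkin-Lehner involution of $\Gamma_0(N)$ and $\lambda=-1$.

The space $\AL$ also contains the sums of such traces for different groups, the relations
which express that a Hecke operator can be moved from $E$ to $F$ in a Petersson product,
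and all tame functions which are odd under $\tau\mapsto-\bar\tau$.

\subsection{Integrals attached to pairs of cusps}

For $T\geq 2$ let $\theta_T=\arccos(1/T)$. For $R\geq 1$ we consider the region
$$ \Omega_T(R)=\{w\mid 1/R\leq|w|\leq R,\ |\arg w|\leq\theta_T\} $$
in the right half plane. On it, $T\re w$ and $T\re w^{-1}$ are at least~$1/R$. On its two
straight edges they are at most~$R$.

Let $\varphi=(\varphi_T)_{T\geq 2}$ be a family of holomorphic functions on the right half
plane and let $m$, $n>0$. We say that $\varphi$ has {\em type\/} $(m,n)$ if for each $R$ there
is a constant $C$ with
$$ |\varphi_T(w)|\leq T^C\,e^{2\pi T(m\re w^{-1}+\,n\re w)}
   \qquad\hbox{for all $T\geq 2$ and $w\in\Omega_T(R)$.} $$
For $\lambda>0$ we put
$$ [\varphi]_\lambda(T)=\int_{-\theta_T}^{\theta_T}\varphi_T(\lambda e^{i\theta})\,d\theta . $$

\begin{lem}\label{shift}
Let $\varphi$ be of type $(m,n)$. Then $[\varphi]_\lambda-[\varphi]_1$ grows at most
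polynomially in $T$, and $[\varphi]_1=O(T^Ce^{4\pi\sqrt{mn}\,T})$ for some~$C$.
\end{lem}

\Pf
By Cauchy's theorem, the difference is the integral of $\varphi_T(w)\,dw/iw$ over parts of
the two straight edges of $\Omega_T(R)$, where $R=\max(\lambda,1/\lambda)$. There the
exponential factor is bounded. The second statement follows by taking $\lambda=\sqrt{m/n}$.
\eop

To a tame function $\Phi$ we associate the family
$$ \varphi_T(w)=\Phi(iw/T,\ iT\bar w) $$
and the function $J(\Phi)=[\varphi]_1$ of $T$. For large $T$ the first argument is close to
the cusp $0$ and the second is close to the cusp~$\infty$.
Let $t_r\in G$ be the translation by $r\in\Q$.

\begin{lem}\label{type}
Suppose that $\Phi$ satisfies {\rm (\ref{growth})} with the constant $C$. Let
$\alpha\in\Gamma(1)$ and let $r=a/c$ be in lowest terms with $c>0$. Then the family associated
to $\Phi\circ\alpha t_r$ has type $(C/c^2,C)$.
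\end{lem}

\Pf
Let $w\in\Omega_T(R)$, $\tau=r+iw/T$ and $\sigma=r+iT\bar w$. Then $\|\alpha\tau\|$ and
$\|\alpha\sigma\|$ are bounded by a power of~$T$. An element of $\Gamma(1)$ with lower row
$(c,-a)$ maps $\tau$ to a point with imaginary part $c^{-2}\,T\re w^{-1}$. Therefore
$$ \hgt(\alpha\tau)\leq c^{-2}\,T\re w^{-1}+c^2R
   \qquad\hbox{and}\qquad \hgt(\alpha\sigma)\leq T\re w+R . $$
Now apply (\ref{growth}).
\eop

Fix $\varepsilon>0$. We denote by $J_\varepsilon(\Phi)$ the class of $J(\Phi)$ in the space of
all complex functions on $[2,\infty)$ modulo those which are $O(e^{\varepsilon T})$.

Let $H\subset G$ be the subgroup generated by the maps $\tau\mapsto\lambda\tau$ with
$\lambda\in\Q_{>0}$ and the reflection $\tau\mapsto 1/\bar\tau$. Each coset in $G/H$ has a
representative $g$ of positive determinant, and $gH\mapsto(g0,g\infty)$ identifies $G/H$ with
the set of ordered pairs of distinct points of $\Q\cup\{\infty\}$. The group $\Gamma(1)$ acts
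freely on this set. Its orbits are represented by the pairs $(r,\infty)$, that is by the
cosets $t_rH$, with $r\in\Q$ and $0\leq r<1$.

\begin{lem}\label{finite}
Let $\Phi$ be tame and invariant under the subgroup $\Gamma$ of finite index in $\Gamma(1)$.
Then $J_\varepsilon(\Phi\circ g)$ depends only on the double coset $\Gamma gH$, and it is zero
for all but finitely many double cosets.
\end{lem}

\Pf
Composing a tame function with $\tau\mapsto\lambda\tau$ replaces $\varphi_T(w)$ by
$\varphi_T(\lambda w)$. By Lemmas~\ref{shift} and~\ref{type}, this does not
change~$J_\varepsilon$. Composing with $\tau\mapsto1/\bar\tau$ replaces $\varphi_T(w)$ by
$\varphi_T(1/w)$ and does not change~$J$. This proves the first statement.

The same two lemmas give $J(\Phi\circ\alpha t_r)=O(T^{C'}e^{4\pi CT/c})$, where $c$ is the
denominator of $r$ and $C$ depends only on~$\Phi$. So $J_\varepsilon(\Phi\circ\alpha t_r)=0$ for
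$c>4\pi C/\varepsilon$. Only finitely many double cosets remain.
\eop

\begin{de}\rm
For $\Phi$ and $\Gamma$ as in the lemma we set
$$ I_\varepsilon(\Phi)=\frac{1}{[\Gamma(1):\Gamma]}
   \sum_{g\in\Gamma\backslash G/H}J_\varepsilon(\Phi\circ g). $$
\end{de}

\begin{prop}\label{vanishing}
The class $I_\varepsilon(\Phi)$ does not depend on $\Gamma$. The map $I_\varepsilon$ is linear
and vanishes on~$\AL$.
\end{prop}

\Pf
Since $\Gamma$ acts freely on $G/H$, passing to a subgroup of index $e$ splits each double
coset into $e$ double cosets with the same contribution. This shows the independence of
$\Gamma$ and hence the linearity.

Let $g\in G$. We choose $\Gamma$ so small that $\Gamma'=g^{-1}\Gamma g$ is contained in
$\Gamma(1)$. The function $\Phi\circ g$ is invariant under~$\Gamma'$. The groups $\Gamma$ and
$\Gamma'$ have the same covolume and thus the same index in $\Gamma(1)$. Left multiplication
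by $g$ is a bijection from $\Gamma'\backslash G/H$ to $\Gamma\backslash G/H$. It follows that
$I_\varepsilon(\Phi\circ g)=I_\varepsilon(\Phi)$.
\eop


\section{The no-go theorem}\label{nogo}

In this section, we show that $I_\varepsilon(Z)$ is nonzero for small $\varepsilon$. We apply
the result to the partition functions found by Dienes.

\medskip

Let $Z$ be the partition function of an almost rational string which is not supersymmetric.
By Proposition~\ref{poles} and Lemma~\ref{positive}, the number
$$ \mu=\max_{(\gamma,n)\in\PP}\ n\cdot m(\chi_{\gamma,n},0) $$
is defined and positive.

\begin{prop}\label{asymptotics}
For each rational $r$ with $0<r<1$ there is a $\mu'<\mu$ such that
$J(Z\circ t_r)=O(e^{4\pi\sqrt{\mu'}\,T})$. For $r=0$ one has
$$ \liminf_{T\to\infty}\ T^{-1}\log|J(Z)(T)|\geq 4\pi\sqrt{\mu}. $$
\end{prop}

\Pf
Let $0\leq r<1$, $\tau=r+iw/T$ and $\sigma=r+iT\bar w$. Then $(\tau-\bar\sigma)/2i=s_Tw$ with
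$s_T=(T+T^{-1})/2$. By~(\ref{decomposition}), the family associated to $Z\circ t_r$ is
\begin{equation}\label{family}
 s_T^k\,w^k\sum_{\gamma\in L'/L}\Theta_\gamma(\tau,\sigma)
 \sum_n\chi_{\gamma,n}(\tau)\,e^{2\pi inr}\,e^{2\pi nTw}.
\end{equation}
We call a family negligible if it is a finite sum of families of types $(m',n')$ with
$m'n'<\mu$. By Lemma~\ref{shift}, it then contributes $O(e^{4\pi\sqrt{\mu'}\,T})$ for some
$\mu'<\mu$.

On $\Omega_T(R)$ the factors $s_T^kw^k\Theta_\gamma(\tau,\sigma)$ are bounded by a power of~$T$.
For a modular form $E\neq 0$, the expansion~(\ref{cusp}) with $u=T/w$ shows that $E(\tau)$ is
bounded there by $T^Ce^{2\pi T\,m(E,r)\re w^{-1}}$. The part of the inner sum
in~(\ref{family}) with $n\leq 0$ is a finite sum of products of such a factor $E(\tau)$
with a function which is bounded for $\im\sigma\geq 1/R$. It has type $(m',n')$ for a fixed
$m'$ and every $n'>0$, so it is negligible.

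The term belonging to $(\gamma,n)\in\PP$ has type $(m',n)$ for every positive
$m'\geq m(\chi_{\gamma,n},r)$. If $r\neq 0$, then $m(\chi_{\gamma,n},r)$ is smaller than the
positive number $m(\chi_{\gamma,n},0)$ by Proposition~\ref{poles} and Lemma~\ref{positive}.
So all terms are negligible in this case, which proves the first statement.

\smallskip

Now let $r=0$. Up to negligible families, only the pairs $(\gamma,n)\in\PP$ with $mn=\mu$
contribute, where $m=m(\chi_{\gamma,n},0)$, and only the leading term of the
expansion~(\ref{cusp}) of $\chi_{\gamma,n}$ matters. Its coefficient $c_{\gamma,n}$ is positive
by Lemma~\ref{positive}. The contribution of such a pair is
\begin{equation}\label{leading}
 c_{\gamma,n}\,s_T^k\,T^{k-b/2}\sum_{p\in\gamma}w^{b/2}\,e^{2\pi T(m/w+n_pw)},
 \qquad n_p=n-\frac{|p_-|^2}{2}-\frac{|p_+|^2}{2T^2}.
\end{equation}
On $\Omega_T(R)$ we have
$$ \sum_{n_p<n/2}|e^{2\pi Tn_pw}|\ \leq\
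   e^{\pi Tn\re w}\sum_{p\in\gamma}e^{2\pi(n_p-n/2)/R}\ \leq\ T^Ce^{\pi Tn\re w}. $$
Hence the part of (\ref{leading}) with $n_p<n/2$ has type $(m,n/2)$ and is negligible.

There are $O(T^b)$ vectors $p\in\gamma$ with $n_p\geq n/2$. For each of them we move the arc
of integration to the radius $\lambda_p=\sqrt{m/n_p}$. These radii lie in a fixed compact
interval, so the integral of $w^{b/2}e^{2\pi T(m/w+n_pw)}$ changes by $O(1)$, uniformly in~$p$.
The total error is polynomial in~$T$. The new integral is
$$ \lambda_p^{b/2}\int_{-\theta_T}^{\theta_T}\cos(b\theta/2)\,e^{X_p\cos\theta}\,d\theta,
   \qquad X_p=4\pi T\sqrt{mn_p}. $$
As $T\to\infty$, it is asymptotic to $\lambda_p^{b/2}\,(2\pi/X_p)^{1/2}\,e^{X_p}$ by Laplace's
method, again uniformly in~$p$. In particular, for large $T$ all these integrals are positive,
for all the pairs $(\gamma,n)$ under consideration.

Their sum is therefore at least as large as any single term. Fix one of the pairs and let
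$0<\delta<n/2$. By Lemma~\ref{dense}, there is a $p\in\gamma$ with $|p_-|^2/2<\delta$. For this
$p$ and all large $T$ we have $X_p\geq 4\pi T\sqrt{m(n-\delta)}$. Since $\delta$ is arbitrary,
the second statement follows.
\eop

We can now prove the main result.

\begin{thm}\label{main}
The partition function of an almost rational, non-supersymmetric heterotic string in
dimension $D>2$ has no generalized Atkin-Lehner symmetry.
\end{thm}

\Pf
Let $\varepsilon<4\pi\sqrt{\mu}$. Since $Z$ is invariant under $\Gamma(1)$, we have
$I_\varepsilon(Z)=\sum_{0\leq r<1}J_\varepsilon(Z\circ t_r)$. The sum is finite by
Lemma~\ref{finite}. By Proposition~\ref{asymptotics}, the function $J(Z)$ grows exponentially
faster than each of the other terms and than $e^{\varepsilon T}$. So $I_\varepsilon(Z)\neq 0$, and
$Z\notin\AL$ by Proposition~\ref{vanishing}.
\eop

If the symmetry is expressed through modular forms, no rationality has to be assumed.

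\begin{cor}\label{classical}
Let $Z$ be the partition function of an arbitrary non-supersymmetric heterotic string in
dimension $D>2$. Then $Z$ is not a finite sum of functions $\Phi\circ g-\Phi$ with
$g\in{\rm PGL}_2(\Q)$ and $\Phi=y^kE\overline{F}$, where $E$ and $F$ are modular forms of
weight $k=1-D/2$.
\end{cor}

\Pf
The functions $\Phi\circ g$ are again of the form $y^kE\overline{F}$. A string with such a
partition function is therefore almost rational with $L=0$, and Theorem~\ref{main} gives a
contradiction.
\eop

We turn to the functions of~\cite{Dienes2}; see also~\cite{GL}, Section~2.
Let $\vartheta_2$, $\vartheta_3$, $\vartheta_4$ be Jacobi's theta constants and
$x_i=\vartheta_i^4$. With $\{i,j,l\}=\{2,3,4\}$ put
$$ Q=\sum_{i=2}^4|\vartheta_i|^4\Big(x_2x_3x_4\,|x_j\bar x_l-\bar x_jx_l|^2
   +x_i^3\big(4x_i^2\,\bar x_j\bar x_l+(-1)^i\,13\,|x_jx_l|^2\big)\Big) $$
and $Z_Q=y^{-1}\eta^{-24}\bar\eta^{-12}Q$. Dienes' class consists of functions
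$cZ_Q+\Psi$, where $c$ is a constant and $\Psi$ is modular invariant and odd under
$\tau\mapsto-\bar\tau$.

\begin{prop}\label{dienes}
The function $Z_Q$ lies in $\AL$.
\end{prop}

\Pf
In this proof we write $A=\vartheta_2^2$, $B=\vartheta_3^2$ and $C=\vartheta_4^2$. These forms
have no zeros in $\HH$ and satisfy $B^2=A^2+C^2$ and $(ABC)^2=16\eta^{12}$.
For modular forms $E$, $F$ of weight $-1$ let $\langle E,F\rangle$ be the class of
$y^{-1}E\overline{F}$ modulo~$\AL$. If $E$ and $F$ have real coefficients, then
$\tau\mapsto-\bar\tau$ gives $\langle E,F\rangle=\langle F,E\rangle$.
Up to automorphy factors, which cancel against $y^{-1}$, we have the substitutions
$$ \begin{array}{lll}
 \tau\mapsto\tau+1: && (A,B,C)\mapsto(iA,C,B),\\
 \tau\mapsto-1/\tau: && (A,B,C)\mapsto(C,B,A),\\
 \tau\mapsto\tau/(\tau+1): && (A,B,C^2)\mapsto(B,A,-C^2).
\end{array} $$
They permute the three summands of $Z_Q$ transitively. So it is enough to consider the
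summand with $i=2$. Its class is $2^{12}$ times
\begin{multline*}
 2\Big\langle\frac1A,\frac1A\Big\rangle
 -2\Big\langle\frac1A+\frac{A}{C^2},\ \frac1A-\frac{A}{B^2}\Big\rangle \\
 +\Big\langle\frac{A(4B^2+C^2)}{C^4}-\frac{A(4C^2+B^2)}{B^4},\ \frac1A\Big\rangle .
\end{multline*}
The first substitution shows $\langle Af(B,C),1/A\rangle=-\langle Af(C,B),1/A\rangle$.
Using this, the expression reduces to $2(X+Y)$ with
$$ X=\Big\langle\frac{A}{B^2},\frac{A}{C^2}\Big\rangle,\qquad
   Y=\Big\langle\frac{A(A^2+3B^2)}{C^4},\frac1A\Big\rangle . $$
By the second substitution, $X=\langle C/B^2,C/A^2\rangle$. We now apply $\tau\mapsto\tau/2$.
It doubles $y^{-1}$, and by Landen's formulas it maps $(A^2,B,C)$ to $(4AB,\,B+A,\,B-A)$. Hence
$$ X=\frac12\Big\langle\frac{B(B^2+3A^2)-A(A^2+3B^2)}{C^4},\ \frac1A-\frac1B\Big\rangle . $$
Two of the four resulting terms are odd under $\tau\mapsto\tau+2$, which changes the sign
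of~$A$, and so are zero. The other two are exchanged by the third substitution, and each of
them equals $-Y/2$. Thus $X+Y=0$.
\eop

\begin{cor}
No almost rational, non-supersymmetric heterotic string in four dimensions has a partition
function in Dienes' class.
\end{cor}

\Pf
If $Z=cZ_Q+\Psi$, then $\Psi$ is tame and odd under $\tau\mapsto-\bar\tau$, so $\Psi\in\AL$.
By Proposition~\ref{dienes}, $Z$ lies in $\AL$, contrary to Theorem~\ref{main}.
\eop

For lattice strings with world-sheet supersymmetry, this removes the half-norm hypothesis
from Theorem~B of~\cite{GL}.

\medskip

The following remarks describe the limits of the theorem.

\begin{rem}\rm
The assumption $D>2$ is necessary. The Fricke involution of $\Gamma_0(2)$ maps
$h=\eta(\tau)^{24}/\eta(2\tau)^{24}$ to $2^{12}/h$. The traces of these two functions to
$\Gamma(1)$ are $j-768$ and $-48$. Hence $j-720$, the theta function of the Leech lattice
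divided by $\eta^{24}$, lies in~$\AL$. This is the two-dimensional exception
of~\cite{Moore,BT}. It has no right-moving poles, which is possible because the weight $k$
is zero.
\end{rem}

\begin{rem}\rm
We have not shown that the cosmological constant of a non-supersymmetric heterotic string
is nonzero. It may vanish for other reasons, for instance where it changes sign on a moduli
space. Type~II strings are not covered either. Their fermions can have negative right-moving
energy, so (S3) fails, and their partition function can vanish identically without
supersymmetry~\cite{KKS,LMT}. We do not know whether a nonzero type~II partition function in
dimension $D>2$ can lie in~$\AL$.
\end{rem}


\small

\begin{thebibliography}{GLM{\etalchar}20}
\providecommand{\etalchar}{$^{+}$}

\bibitem[BCE$^{+}$25]{BCEHM}
M.~M. Baccianti, J.~Chandra, L.~Eberhardt, T.~Hartman and S.~Mizera,
\emph{Rademacher expansion of modular integrals}, arXiv:2501.13827.

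\bibitem[BT89]{BT}
J.~Balog and M.~P. Tuite, \emph{The failure of Atkin-Lehner symmetry for lattice
compactified strings}, Nuclear Phys. B \textbf{319} (1989), 387--414.

\bibitem[Bor98]{Borcherds}
R.~E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians},
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[BY09]{BY}
J.~H. Bruinier and T.~Yang, \emph{Faltings heights of CM cycles and derivatives of
$L$-functions}, Invent. Math. \textbf{177} (2009), 631--681.

\bibitem[Die90a]{Dienes1}
K.~R. Dienes, \emph{Generalized Atkin-Lehner symmetry},
Phys. Rev. D \textbf{42} (1990), 2004.

\bibitem[Die90b]{Dienes2}
K.~R. Dienes, \emph{New string partition functions with vanishing cosmological constant},
Phys. Rev. Lett. \textbf{65} (1990), 1979.

\bibitem[DLN15]{DLN}
C.~Dong, X.~Lin and S.-H. Ng, \emph{Congruence property in conformal field theory},
Algebra Number Theory \textbf{9} (2015), 2121--2166.

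\bibitem[GL92]{GL}
T.~Gannon and C.~S. Lam, \emph{Can a lattice string have a vanishing cosmological
constant?}, Phys. Rev. D \textbf{46} (1992), 1710, arXiv:hep-th/9201028.

\bibitem[GLM$^{+}$20]{GLMPV}
S.~Groot Nibbelink, O.~Loukas, A.~M\"utter, E.~Parr and P.~K.~S. Vaudrevange,
\emph{Tension between a vanishing cosmological constant and non-supersymmetric heterotic
orbifolds}, Fortschr. Phys. \textbf{68} (2020), arXiv:1710.09237.

\bibitem[KKS99]{KKS}
S.~Kachru, J.~Kumar and E.~Silverstein, \emph{Vacuum energy cancellation in a
nonsupersymmetric string}, Phys. Rev. D \textbf{59} (1999), 106004.

\bibitem[LMT26]{LMT}
V.~Larotonda, M.~Montero and M.~Tartaglia, \emph{Asymmetric orbifolds with vanishing
one-loop vacuum energy}, JHEP \textbf{06} (2026), 142, arXiv:2602.07113.

\bibitem[LSW89]{LSW}
W.~Lerche, A.~N. Schellekens and N.~P. Warner, \emph{Lattices and strings},
Phys. Rep. \textbf{177} (1989), 1--140.

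\bibitem[Moo87]{Moore}
G.~Moore, \emph{Atkin-Lehner symmetry}, Nuclear Phys. B \textbf{293} (1987), 139;
erratum, ibid. \textbf{299} (1988), 847.

\bibitem[SS22]{SS}
Y.~Satoh and Y.~Sugawara, \emph{Notes on a vanishing cosmological constant without
Bose-Fermi cancellation}, PTEP \textbf{2022} (2022), 053B04, arXiv:2111.09663.

\bibitem[Tay88]{Taylor}
T.~R. Taylor, \emph{Model building on asymmetric $Z_3$ orbifolds: non-supersymmetric
models}, Nuclear Phys. B \textbf{303} (1988), 543.

\end{thebibliography}

\end{document}
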